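\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\eb}{\bar e}

\begin{document}

\title{Short Proofs for Hypergraphs without\\ Subgraphs of Given Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Answering a question of Carmesin, Ma, Xie and Zheng estimated the maximum number of edges in an $r$-uniform hypergraph all of whose $(k+1)$-connected subgraphs have at most $(c+1)k$ vertices. We give short, self-contained proofs of their three main results: the limit theorem, the general upper bound, and the tight bounds for $c=1$ and for $c\ge(2r)^{1/(r-1)}$. Separator trees are replaced by inductions that examine one separator at a time. The same proofs give the exact limit in the latter range for every $k\ge4r$, and a bounded error term in the limit theorem.
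\end{abstract}

\section{Introduction}

How many edges force a graph to have a highly connected subgraph? Mader~\cite{M72} showed in 1972 that average degree $4k$ forces a $(k+1)$-connected subgraph, and he later proposed the following answer.

\begin{conjecture}[Mader~\cite{M79}]\label{conj}
If $k\ge2$ and $n$ is large, then an $n$-vertex graph with more than $\frac32(k-\frac13)(n-k)$ edges has a $(k+1)$-connected subgraph.
\end{conjecture}

Successive bounds towards this conjecture are due to Yuster~\cite{Y}, Bernshteyn and Kostochka~\cite{BK}, and Krone~\cite{Kr}. When the subgraph must have more than $2k$ vertices, Carmesin~\cite{C} identified the threshold $\frac{10}3k$ for the average degree by means of separator trees, and Krone~\cite{Kr} gave an inductive proof of this threshold. Carmesin also asked what happens for hypergraphs. That question was answered by Ma, Xie and Zheng~\cite{MXZ}, whose notation we adopt.

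Fix integers $k\ge r\ge2$. All hypergraphs are $r$-uniform, and deleting a vertex deletes the edges through it. A hypergraph is \emph{$(k+1)$-connected} if it has at least $k+2$ vertices and cannot be disconnected by deleting at most $k$ of them. For $c\ge0$, let $\mathcal F_{c,r}(n,k)$ consist of the $n$-vertex hypergraphs whose $(k+1)$-connected subgraphs all have at most $ck+k$ vertices. The \emph{surplus} of a hypergraph $H$ on $n>k$ vertices is
\[
s(H)=e(H)-\binom nr+\binom{n-k}r,
\]
and the quantities of interest are
\[
f_{c,r}(n,k)=\max_{H\in\mathcal F_{c,r}(n,k)}s(H),\qquad
g_{c,r}(n,k)=\frac{r!\,f_{c,r}(n,k)}{k^{r-1}(n-k)}.
\]

In this paper we reprove the three main results of~\cite{MXZ}, keeping their numbering. The first is the limit theorem, here with a bounded error term.

\begin{theorem}\label{thm:limit}
For $k\ge r\ge2$ and $c\ge0$ there is a rational $\gamma\ge0$ such that $f_{c,r}(n,k)=\gamma n+O_{c,r,k}(1)$. In particular, $g^k_{c,r}:=\lim_{n\to\infty}g_{c,r}(n,k)$ exists, and it equals $r!\,\gamma/k^{r-1}$.
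\end{theorem}

For $r=2$ and $c=0$, this says that the extremal number in Mader's problem is $(k+\gamma)n+O_k(1)$. The second result is an upper bound for all $c\ge1$.

\begin{theorem}\label{thm:general}
If $k\ge r\ge3$, $c\ge1$ and $n-k\ge\frac{2^r}{2^r-1}ck$, then
\[
g_{c,r}(n,k)\le c^{r-1}+\frac1c\Bigl(1-\frac1{2^{r+1}-2}\Bigr)-\frac k{n-k}.
\]
Hence $g^k_{c,r}\le c^{r-1}+\frac1c\bigl(1-\frac1{2^{r+1}-2}\bigr)$.
\end{theorem}

The third result answers Carmesin's question. Let $b\colon\mathbb R\to\mathbb R$ be the function that vanishes for $x\le0$, equals $\binom xr$ at non-negative integers, and is linear between consecutive integers.

\begin{theorem}\label{thm:tight}
Let $k\ge r\ge3$.
\begin{itemize}
\item[(i)] If $k\ge r^3$, then $2-\frac{2\ln r+3}r\le g^k_{1,r}\le2$. Thus $g^k_{1,r}=2-o_r(1)$.
\item[(ii)] Let $m=\lfloor ck\rfloor$ and suppose that $(m/k)^{r-1}\ge3r/2$, as is the case whenever $c\ge(2r)^{1/(r-1)}$ and $k\ge4r$. Then
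\begin{equation}\label{eq:exact}
g^k_{c,r}=\frac{r!}{mk^{r-1}}\Bigl(\binom mr+\frac12\binom kr-\frac12\sum_{i\ge1}b(k/2^i)\Bigr).
\end{equation}
Consequently, for fixed $r$ and fixed $c\ge(2r)^{1/(r-1)}$, as $k\to\infty$,
\begin{equation}\label{eq:asymp}
g^k_{c,r}=c^{r-1}+\frac1{2c}\Bigl(1-\frac1{2^r-1}\Bigr)-\Theta\Bigl(\frac1k\Bigr).
\end{equation}
\end{itemize}
\end{theorem}

In~\cite{MXZ}, part (i) and the exact value in part (ii) are obtained for $k$ of the form $2^sr$. For these $k$, formula~\eqref{eq:exact} agrees with the one given there.

\subsection{Organization and proof outline}

Section~\ref{sec:sep} records how the surplus behaves when a hypergraph is cut along $k$ vertices: it is at most the sum of the surpluses of the two sides, plus the number of edges missing from the separator. The difficulty is to control this last term. In~\cite{MXZ} this is done by orienting a separator tree, classifying the missing edges, passing to an abstract tree, and estimating the effect of deleting its tiny atoms.

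In Section~\ref{sec:upper} we instead strengthen the induction hypothesis. We show that the bound survives after $L$ disjoint sets, covering all but $u$ vertices, have been turned into cliques. Any separator then contains many edges, by convexity. Two large sides pool their cliques. A tiny side is simply left uncovered, and it pays for this at once through a term linear in $u$. Theorem~\ref{thm:general} needs only one clique. Section~\ref{sec:proofs} deduces the upper bounds and proves Theorem~\ref{thm:limit} from Ramsey's theorem. Section~\ref{sec:constr} contains the constructions, and Section~\ref{sec:remarks} some remarks.

Several ingredients come from earlier work. Induction along a separator is Mader's method~\cite{M72}. Counting the edges inside separators, treating tiny pieces separately, and the doubling construction are due to Carmesin~\cite{C}. The function $\phi$ of Section~\ref{sec:sharp} and its convexity inequality are from~\cite[Section~3]{MXZ}, up to our choice of interpolation $b$, and our examples are simplified forms of those in~\cite{MXZ}. The closest argument is that of Krone~\cite{Kr} for graphs. He avoids separator trees by an induction that keeps track of disjoint anticliques through an additive parameter, and he uses a peeling step similar to that in Lemma~\ref{lem:small}. His induction rests on a quadratic inequality valid for all families of sets. What is new here is the hypothesis of Theorem~\ref{thm:cliques}, with a single family and a charge for uncovered vertices, the proof of Theorem~\ref{thm:cap}, and the Ramsey argument.

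\section{Separations}\label{sec:sep}

Throughout we write
\[
K=\binom kr,\qquad d=\binom{k-1}{r-1}=\frac{rK}k.
\]
The slope of $b$ on $[j,j+1]$ is $\binom j{r-1}$ for integers $j\ge0$. So $b$ is convex and non-decreasing, and it vanishes for $x\le r-1$.

\begin{lemma}\label{lem:b}
\begin{itemize}
\item[(i)] If $x\ge0$ and $0\le\lambda\le1$, then $b(\lambda x)\le\lambda^rb(x)$ and $b(x)\le x^r/r!$.
\item[(ii)] If $L\ge1$ is an integer and $u\ge0$, then $L\,b\bigl(\frac{k-u}L\bigr)\ge L\,b\bigl(\frac kL\bigr)-du/L^{r-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $x=j+\delta$ with $j\ge0$ an integer and $0<\delta<1$, we have $xb'(x)-rb(x)=(r-1)(1-\delta)\binom j{r-1}\ge0$. Hence $b(x)/x^r$ is non-decreasing for $x>0$. Its limit is $1/r!$, and (i) follows. To the left of $k/L$, the slope of $b$ is at most $\binom j{r-1}$ with $j=\lceil k/L\rceil-1\le(k-1)/L$. This is at most $d/L^{r-1}$, which gives (ii).
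\end{proof}

For a hypergraph $H$ on more than $k$ vertices, put $t=t(H)=|V(H)|-k$. For $X\subseteq V(H)$, let $\eb(X)=\eb_H(X)$ be the number of \emph{anti-edges} in $X$, that is, of $r$-subsets of $X$ that are not edges. Then $s(H)+\eb(X)$ is the surplus of the hypergraph obtained by making $X$ a clique. In particular,
\begin{equation}\label{eq:complete}
s(H)+\eb(X)\le s(H)+\eb(V(H))=b(t).
\end{equation}

A \emph{separation} of $H$ is a pair $(A_1,A_2)$ of proper subsets of $V(H)$ with union $V(H)$ such that $S=A_1\cap A_2$ has exactly $k$ vertices and every edge avoiding $S$ lies in $A_1$ or in $A_2$. Whenever a separation is given, we write $H_i=H[A_i]$ for its \emph{sides} and $t_i=t(H_i)\ge1$, so that $t=t_1+t_2$. An $r$-set is \emph{bonded} if it meets each of $S$, $A_1\setminus S$ and $A_2\setminus S$.

\begin{lemma}\label{lem:split}
For every separation of a hypergraph $H$,
\[
s(H)\le s(H_1)+\eb(S)+s(H_2)\le b(t_1)+s(H_2).
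\]
The first inequality is an equality if all bonded sets are edges.
\end{lemma}

\begin{proof}
There are $\eb(A_1)+\eb(A_2)-\eb(S)$ anti-edges that lie in one of the sides. The $b(t)-b(t_1)-b(t_2)$ sets of size $r$ that avoid $S$ and lie in neither side are anti-edges too. All other anti-edges are bonded. Now apply~\eqref{eq:complete} to $H$, $H_1$ and $H_2$.
\end{proof}

For real $m\ge1$, let $\HH_m$ be the class of hypergraphs on more than $k$ vertices that have no $(k+1)$-connected subgraph on more than $k+m$ vertices. Its $n$-vertex members form $\mathcal F_{c,r}(n,k)$ when $m=\max\{1,ck\}$, and also when $m=\max\{1,\lfloor ck\rfloor\}$.

\begin{lemma}\label{lem:class}
Every $H\in\HH_m$ with $t>m$ has a separation, and both sides belong to $\HH_m$. Conversely, a hypergraph that has a separation with both sides in $\HH_m$ belongs to $\HH_m$.
\end{lemma}

\begin{proof}
If $t>m$, then $H$ has at least $k+2$ vertices and is not $(k+1)$-connected. Take a disconnecting set of at most $k$ vertices and enlarge it to size $k$, leaving a vertex on each side. The sides are subgraphs of $H$, so they lie in $\HH_m$. For the converse, a subgraph meeting both $A_1\setminus S$ and $A_2\setminus S$ is disconnected by deleting its vertices in $S$. So every $(k+1)$-connected subgraph lies in one side.
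\end{proof}

Suppose that $H_1,H_2\in\HH_m$ share exactly a $k$-set $S$ and have the same edges inside $S$. To \emph{glue} them along $S$ is to take their union and add all bonded sets. By the last two lemmas, the result lies in $\HH_m$ and has surplus $s(H_1)+\eb(S)+s(H_2)$.

\section{Upper bounds}\label{sec:upper}

In this section $r\ge3$, $m\ge k$ and $\beta=b(m)/m$. Lemma~\ref{lem:b}(i) gives
\begin{equation}\label{eq:beta}
\beta\ge\Bigl(\frac mk\Bigr)^{r-1}\frac Kk\ge\frac Kk,\qquad\text{and}\qquad b(x)\le\Bigl(\frac xm\Bigr)^2\beta x\quad\text{for }0\le x\le m.
\end{equation}

\subsection{The general bound}\label{sec:general}

Put $\theta=1/(2^r-1)\le1/(2r)$. Since $b(k-u)\ge\max\{0,K-du\}\ge(K-du)/(2r)$ by Lemma~\ref{lem:b}(ii), we have
\begin{equation}\label{eq:theta}
b(k-u)+\frac{uK}{2k}\ge\theta K\qquad\text{for all integers }u\ge0.
\end{equation}

\begin{lemma}\label{lem:small}
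Let $H\in\HH_m$ with $t\le4m/3$. Then $s(H)\le\beta t$, and $s(H)+\eb(X)\le\beta t+(1-\theta)K$ for every $k$-set $X\subseteq V(H)$.
\end{lemma}

\begin{proof}
We show by induction on $t$ that some $W\subseteq V(H)$ satisfies
\begin{equation}\label{eq:core}
s(H)+\eb(W)\le\beta t-\beta u/2,\qquad\text{where }u=|V(H)\setminus W|.
\end{equation}
If $t\le m$, take $W=V(H)$ and use $b(t)\le\beta t$. Otherwise take a separation with $t_1\le t_2$. Then $t_1\le2m/3$, so Lemma~\ref{lem:split} and~\eqref{eq:beta} give $s(H)\le s(H_2)+\beta t_1/2$. The set $W$ found for $H_2$ therefore works for $H$, as $t$ and $u$ both grow by $t_1$.

The first assertion is immediate from~\eqref{eq:core}. For the second, $|X\cap W|\ge k-u$, so $\eb(X)\le\eb(W)+K-b(k-u)$. Combine this with~\eqref{eq:core}, $\beta\ge K/k$ and~\eqref{eq:theta}.
\end{proof}

\begin{theorem}\label{thm:cap}
Let $\mu=(1-\theta/2)K/m$. If $H\in\HH_m$ and $t\ge(1+\theta)m$, then $s(H)+K\le(\beta+\mu)t$.
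\end{theorem}

\begin{proof}
We use induction on $t$. Take a separation with $t_1\le t_2$. By~\eqref{eq:complete} and Lemma~\ref{lem:small},
\begin{equation}\label{eq:side}
s(H_1)+\eb(S)\le
\begin{cases}
\beta t_1&\text{if }t_1\le m,\\
\beta t_1+(1-\theta)K&\text{if }m<t_1<(1+\theta)m.
\end{cases}
\end{equation}

\noindent\textbf{Case 1: $t_2\ge(1+\theta)m$.} We have $s(H_1)+\eb(S)\le(\beta+\mu)t_1$, by~\eqref{eq:side} if $t_1<(1+\theta)m$ and by induction otherwise. Also $s(H_2)+K\le(\beta+\mu)t_2$ by induction. Add these inequalities and apply Lemma~\ref{lem:split}.

\medskip\noindent\textbf{Case 2: $t_2<(1+\theta)m$.} Now $s(H_2)\le\beta t_2$ by Lemma~\ref{lem:small}, and we combine this with~\eqref{eq:side} and Lemma~\ref{lem:split}. If $t_1\le m$, we get $s(H)+K-\beta t\le K\le(1+\theta)m\mu\le\mu t$. If $t_1>m$, then $t>2m$ and we get $s(H)+K-\beta t\le(2-\theta)K=2m\mu\le\mu t$.
\end{proof}

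\subsection{The sharp bound}\label{sec:sharp}

For real $L\ge1$ define
\[
w(L)=L\,b(k/L),\qquad\phi(L)=\sum_{i\ge0}\frac{w(2^iL)}{2^{i+1}},\qquad\text{and put}\quad\alpha=\frac{b(m)+K-\phi(1)}m.
\]
For integer $L$, the value $w(L)$ is the number of edges in $L$ disjoint cliques of nearly equal sizes on $k$ vertices in total. Both $w$ and $\phi$ vanish for $L\ge k/(r-1)$. Since $w(1)=K$, and $w(L)\le K/L^2$ by Lemma~\ref{lem:b}(i), we have
\begin{equation}\label{eq:phi}
\phi(1)\ge K/2,\qquad\phi(L)\le K/L^2,\qquad\phi(2L)=2\phi(L)-w(L).
\end{equation}
As $b$ is a maximum of affine functions, so is $w$. Thus $w$ and $\phi$ are convex. For $L_1\le L_2$, convexity gives $\phi(L_1+L_2)-\phi(L_2)\ge\phi(2L_1)-\phi(L_1)$, that is,
\begin{equation}\label{eq:merge}
\phi(L_1)+\phi(L_2)-w(L_1)\le\phi(L_1+L_2).
\end{equation}

Given a list $\CC$ of disjoint, possibly empty, subsets of $V(H)$, let $H+\CC$ be obtained from $H$ by making each member of $\CC$ a clique. This hypergraph need not belong to $\HH_m$.

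\begin{theorem}\label{thm:cliques}
Suppose that $(m/k)^{r-1}\ge3r/2$, and let $H\in\HH_m$ with $t\ge k/2$. Then there are integers $L\ge1$ and $u\ge0$ with $t\le Lm+u$, and a list $\CC$ of $L$ disjoint sets covering all but at most $u$ vertices of $H$, such that
\begin{equation}\label{eq:hyp}
s(H+\CC)+K\le\alpha t+\phi(L)-\frac{4du}{3L^2}.
\end{equation}
\end{theorem}

\begin{proof}
By~\eqref{eq:phi} and~\eqref{eq:beta}, $\alpha\ge\beta\ge3d/2$. We use induction on $t$.

\medskip\noindent\textbf{The base case.} If $t\le m$, take $\CC=(V(H))$, $L=1$ and $u=0$. We need $b(t)+K-\phi(1)\le\alpha t$, and by convexity it suffices to check this at the ends of the interval $[k/2,m]$. At $t=m$ it is an equality. At $t=k/2$ the left side is at most $K/8+K/2$, and the right side is at least $3rK/4$.

\medskip\noindent\textbf{The induction step.} Let $t>m$ and take a separation with $t_1\le t_2$. Then $t_2>k/2$, so induction gives $L_2,u_2,\CC_2$ for $H_2$. In both cases below, each member of $\CC$ lies in one side, so $(A_1,A_2)$ is also a separation of $H+\CC$.

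\medskip\noindent\textbf{Case 1: $t_1<k/2$.} Take $\CC=\CC_2$, $L=L_2$ and $u=u_2+t_1$. Then $t\le Lm+u$, and by Lemmas~\ref{lem:split} and~\ref{lem:b}(i),
\[
s(H+\CC)-s(H_2+\CC_2)\le b(t_1)\le\frac{Kt_1}{4k}\le\frac{dt_1}6\le\alpha t_1-\frac{4dt_1}{3L^2}.
\]
Adding~\eqref{eq:hyp} for $H_2$ gives~\eqref{eq:hyp} for $H$.

\medskip\noindent\textbf{Case 2: $t_1\ge k/2$.} Induction also gives $L_1,u_1,\CC_1$ for $H_1$. We no longer need $t_1\le t_2$, and we relabel the sides so that $L_1\le L_2$. Let $\CC$ consist of the members of $\CC_2$ and the sets $C\setminus S$ for $C\in\CC_1$. Put $L=L_1+L_2$ and $u=u_1+u_2$. Then $\CC$ misses at most $u$ vertices, and $t\le Lm+u$.

Write $G_i=H_i+\CC_i$. The side of $H+\CC$ on $A_2$ is $G_2$. Every edge of its side on $A_1$ is an edge of $G_1$ or lies inside $S$. Since $s(\cdot)+\eb(S)$ is the surplus after $S$ has been made a clique, Lemma~\ref{lem:split} yields
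\[
s(H+\CC)\le s(G_1)+\eb_{G_1}(S)+s(G_2).
\]
The $L_1$ cliques of $\CC_1$ cover at least $k-u_1$ vertices of $S$. By convexity and Lemma~\ref{lem:b}(ii),
\[
\eb_{G_1}(S)\le K-L_1\,b\Bigl(\frac{k-u_1}{L_1}\Bigr)\le K-w(L_1)+\frac{du_1}{L_1^2}.
\]
Inserting~\eqref{eq:hyp} for $H_1$ and $H_2$, we obtain
\[
s(H+\CC)+K\le\alpha t+\bigl(\phi(L_1)+\phi(L_2)-w(L_1)\bigr)-\frac{du_1}{3L_1^2}-\frac{4du_2}{3L_2^2}.
\]
Now~\eqref{eq:hyp} follows from~\eqref{eq:merge}, because $L\ge2L_1$ and $L\ge L_2$.
\end{proof}

\begin{corollary}\label{cor:sharp}
If $(m/k)^{r-1}\ge3r/2$, then every $H\in\HH_m$ with $t\ge k+\frac{mk}{r-1}$ satisfies $s(H)\le\alpha t-K$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:cliques} and note that $s(H)\le s(H+\CC)$. If $L\ge k/(r-1)$, then $\phi(L)=0$. Otherwise $u\ge t-Lm\ge k$, so $\frac{4du}{3L^2}\ge\frac K{L^2}\ge\phi(L)$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

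We begin with the limit theorem, for which $r\ge2$ and $m\ge1$ are arbitrary. We use Ramsey's theorem~\cite{R}: for all $r,N,k$, every sufficiently large $r$-uniform hypergraph has a clique on $N$ vertices or an independent set (a set containing no edge) on $k$ vertices. Theorem~\ref{thm:limit} follows from the next statement, with $m=\max\{1,ck\}$.

\begin{proposition}\label{prop:gamma}
The maximum
\begin{equation}\label{eq:gamma}
\gamma=\max\Bigl\{\frac{s(H)+\eb(X)}{t(H)}:H\in\HH_m,\ X\subseteq V(H),\ |X|=k\Bigr\}
\end{equation}
exists and is a non-negative rational. The largest surplus of a member of $\HH_m$ on $k+t$ vertices is $\gamma t-O_{m,r,k}(1)$.
\end{proposition}

\begin{proof}
A clique on at least $k+r$ vertices is $(k+1)$-connected, so members of $\HH_m$ have bounded clique size. By Ramsey's theorem there is $T>m$ such that every member with $t\ge T$ has an independent $k$-set. Consider a pair $(H,X)$ with $t\ge2T$. Take a separation with $t_2\ge T$ and an independent $k$-set $Y$ of $H_2$. As $\eb(X)\le K=\eb(Y)$, Lemma~\ref{lem:split} gives
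\[
s(H)+\eb(X)\le\bigl(s(H_1)+\eb(S)\bigr)+\bigl(s(H_2)+\eb(Y)\bigr).
\]
So one of the smaller pairs $(H_1,S)$ and $(H_2,Y)$ has at least the same ratio as $(H,X)$. Hence the maximum is attained among the finitely many pairs with $t<2T$, and it is rational. The clique on $k+1$ vertices shows that $\gamma\ge0$.

Clearly $s(H)\le\gamma t$ for all $H\in\HH_m$. For the lower bound, let $(G,X)$ attain the maximum. Deleting the edges inside $X$ does not change $s(G)+\eb(X)$, so we may assume that $X$ is independent and $s(G)+K=\gamma t(G)$. Write $t=q\,t(G)+t'$ with $1\le t'\le t(G)$. Start with an edgeless hypergraph on $k+t'$ vertices containing $X$, and glue $q$ copies of $G$ to it along $X$, one at a time. Each copy adds $\gamma t(G)$ to the surplus, so the final surplus is $\gamma t-O_{m,r,k}(1)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:general}]
Take $m=ck$. The assumption on $n$ says that $t=n-k\ge(1+\theta)m$, so Theorem~\ref{thm:cap} gives
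\[
f_{c,r}(n,k)\le\beta t+\Bigl(\frac{(1-\theta/2)t}m-1\Bigr)K.
\]
The coefficient of $K$ is non-negative, so we may use $K\le k^r/r!$ as well as $\beta\le m^{r-1}/r!$. Multiplying by $r!/(k^{r-1}t)$ gives $g_{c,r}(n,k)\le c^{r-1}+(1-\theta/2)/c-k/t$, and $\theta/2=1/(2^{r+1}-2)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:tight}]
The upper bound in (i) follows from Theorem~\ref{thm:general}, and the lower bound is Example~\ref{ex:one} below.

For (ii), put $a=m/k$. If $c\ge(2r)^{1/(r-1)}$ and $k\ge4r$, then $a^{r-1}\ge c^{r-1}(1-1/k)^{r-1}\ge3r/2$, as claimed. The right side of~\eqref{eq:exact} is $r!\,\alpha/k^{r-1}$. Corollary~\ref{cor:sharp} gives $\gamma\le\alpha$, and Example~\ref{ex:double} below gives $\gamma\ge\alpha$. This proves~\eqref{eq:exact}.

Finally, $r!\,b(x)=x^r-\binom r2x^{r-1}+O_r(x^{r-2})$ uniformly for $x>0$. Let $h(x)=x^{r-1}+\frac1{2x}\bigl(1-\frac1{2^r-1}\bigr)$. Summing geometric series in~\eqref{eq:exact}, we get
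\[
g^k_{c,r}=h(a)-\frac1k\binom r2\Bigl(a^{r-2}+\frac1{2a}\Bigl(1-\frac1{2^{r-1}-1}\Bigr)\Bigr)+O_{c,r}(k^{-2}).
\]
Since $h$ is increasing on $[1,\infty)$ and $c-1/k<a\le c$, we have $0\le h(c)-h(a)=O_{c,r}(1/k)$. This proves~\eqref{eq:asymp}.
\end{proof}

\section{Constructions}\label{sec:constr}

It remains to supply the two lower bounds. The first comes from repeated doubling.

\begin{example}\label{ex:double}
Let $m\ge k$ be an integer. We construct $J_0,J_1,\ldots\in\HH_m$ such that, with $L=2^i$,
\begin{itemize}
\item $t(J_i)=Lm$ and $s(J_i)+K=\alpha Lm+\phi(L)$;
\item some set $R_i$ of $2k$ vertices of $J_i$ induces $L$ disjoint, possibly empty, cliques whose sizes differ by at most one, and no other edges.
\end{itemize}
Let $J_0$ be the clique on $k+m\ge2k$ vertices. It has surplus $b(m)$, so both properties hold.

Given $J_i$, number the vertices of $R_i$ as $1,\ldots,2k$ so that the cliques are the residue classes modulo $L$. Each of $S=\{1,\ldots,k\}$ and $R=\{k+1,\ldots,2k\}$ meets every class in $\lfloor k/L\rfloor$ or $\lceil k/L\rceil$ vertices. As $b$ is linear between these two values, $S$ contains exactly $w(L)$ edges. Let $J_{i+1}$ be obtained by gluing two copies of $J_i$ along $S$. By~\eqref{eq:phi},
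\[
s(J_{i+1})+K=2\bigl(s(J_i)+K\bigr)-w(L)=2\alpha Lm+\phi(2L).
\]
The union of the two copies of $R$ avoids $S$, so no edge inside it meets both copies. It therefore serves as $R_{i+1}$.

For large $i$ we have $\phi(2^i)=0$, so $s(J_i)=\alpha\,t(J_i)-K$. Hence $\gamma\ge\alpha$. \qed
\end{example}

For $c=1$, formula~\eqref{eq:gamma} reduces the construction to a single gluing.

\begin{example}\label{ex:one}
Let $m=k\ge r^3$ and $p=\lceil k\ln r/r\rceil$, so that $1\le p\le k$. Glue a clique on $k+p$ vertices to a clique on $2k$ vertices along a $k$-set $S$. The result $H\in\HH_k$ has $t=k+p$ and $s(H)=b(p)+K$. Let $X$ consist of $p$ vertices of the first clique and $k-p$ vertices of the second, all outside $S$. Then $\eb(X)=K-b(p)-b(k-p)$. Since $b(k-p)\le(1-p/k)^rK\le K/r$, formula~\eqref{eq:gamma} gives $\gamma\ge(2-1/r)K/(k+p)$. Moreover $r!\,K/k^r\ge1-\binom r2/k\ge1-\frac1{2r}$. Therefore
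\[
g^k_{1,r}\ge2\Bigl(1-\frac1{2r}\Bigr)^2\Bigl(1-\frac{\ln r}r-\frac1{r^3}\Bigr)\ge2-\frac{2\ln r+3}r.
\]
This completes the proof of Theorem~\ref{thm:tight}. \qed
\end{example}

\section{Concluding remarks}\label{sec:remarks}

The proofs of Lemma~\ref{lem:small} and Theorem~\ref{thm:cap} use only~\eqref{eq:theta} and $0<\theta\le1/3$. Any such $\theta$ thus gives $g^k_{c,r}\le c^{r-1}+(1-\theta/2)/c$, and $\theta=1/(2r)$ is always allowed. For $k\ge2r$ we may also take $\theta=\ln r/(8r)$. Indeed, \eqref{eq:theta} is clear if $u\ge2\theta k$, and otherwise
\[
\frac{b(k-u)}K=\prod_{j=0}^{r-1}\Bigl(1-\frac u{k-j}\Bigr)\ge(1-4\theta)^r\ge r^{-2/3}\ge\theta,
\]
where we used $1-x\ge e^{-4x/3}$ for $0\le x\le1/4$. Together with Example~\ref{ex:one}, this shows that $g^k_{1,r}=2-\Theta(\log r/r)$ uniformly for $k\ge r^3$. We do not know the exact value of $g^k_{c,r}$ for general $c\ge1$ outside the range of Theorem~\ref{thm:tight}(ii).

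Conjecture~\ref{conj} and its hypergraph version~\cite{TLM} (see also~\cite[Section~9]{MXZ}) assert that $s(H)\le(t/k-1)K$ for all large $H\in\HH_1$. Every large $H\in\HH_1$ has an independent $k$-set, so~\eqref{eq:gamma} gives $s(H)\le\gamma t-K$. The conjecture is therefore equivalent to the inequality $\gamma\le K/k$ for $m=1$. By the proof of Proposition~\ref{prop:gamma}, this is a finite problem for each $k$ and $r$.

\end{document}
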